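\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\allowdisplaybreaks

\title{Local limit theorems for dense random subsets of general hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

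\begin{document}

\begin{abstract}
Let $X$ be the number of edges of a $k$-uniform hypergraph inside a random vertex subset of constant density. We prove a local limit theorem for $X$ which assumes no symmetry or algebraic structure. If the Fourier components of $X$ of degree greater than $j$ have at least polylogarithmic stable rank and their scales overlap, then $X$ is close in total variation to its part of degree at most $j$ plus an independent discrete Gaussian. For hypergraphs with bounded codegrees and no exceptionally large degrees, we obtain a necessary and sufficient condition for the local central limit theorem in terms of the degree sequence. This explains its failure for arithmetic progressions in $\ZZ/n\ZZ$ and its validity for triangles in $G(n,p)$. We also prove a local central limit theorem for the number of copies of any connected hypergraph in a dense random hypergraph.
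\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many counting problems in probabilistic combinatorics have the following form. Let $H$ be a $k$-uniform hypergraph with $e(H)$ edges, form a set $S$ by keeping each vertex independently with a fixed probability $p\in(0,1)$, and let $X$ be the number of edges contained in $S$. Arithmetic progressions in a random set and copies of a fixed graph in $G(n,p)$ are the standard examples. Write $\mu$ and $\sigma$ for the mean and standard deviation of $X$, and put
\[\cN(u;\sigma)=\frac{1}{\sigma\sqrt{2\pi}}\exp\Big(-\frac{u^2}{2\sigma^2}\Big).\]
Central limit theorems for $X$ are known in wide generality. The \emph{local} central limit theorem asks whether, uniformly over integers $x$,
\begin{equation}\label{eq:lclt}
\PP[X=x]\stackrel{?}{=}\cN(x-\mu;\sigma)+o(1/\sigma).
\end{equation}

This is true for connected subgraph counts \cite{GK16,B2,SS22}. Berkowitz, Sah, and Sawhney \cite{BSS21} discovered that it is false for $k$-term progressions in $\ZZ/n\ZZ$, and Sah and Sawhney \cite{SS22} showed that the point probabilities are then given by a theta function. Each of these proofs uses the specific structure of its hypergraph. Our aim is a local limit theorem for general hypergraphs which accounts for both kinds of behavior.

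For a set $P$ of vertices let $d(P)$ be the number of edges containing $P$, and define
\[\Delta_i=\max_{|P|=i}d(P),\qquad V_i=\sum_{|P|=i}d(P)^2.\]
For $0<a<i$ consider the matrix with rows indexed by $a$-sets $P$ and columns by $(i-a)$-sets $P'$, whose entry is $d(P\cup P')$ if $P\cap P'=\emptyset$ and is zero otherwise. Let $\rho_i$ be the largest operator norm of these matrices, with $\rho_1=\Delta_1$. We call
\[r_i=V_i/\rho_i^2\]
the \emph{stable rank} of level $i$. Finally, let $X^{\le j}$ be the orthogonal projection of $X$ onto the polynomials of degree at most $j$ in the indicators of the vertices, and let $\sigma_{>j}$ be the standard deviation of $X-X^{\le j}$.

\begin{theorem}\label{thm:main}
Fix $p\in(0,1)$ and $k\ge2$. There are $C,c>0$ such that the following holds. Let $H$ be a $k$-uniform hypergraph with $e(H)\ge 3$, let $0\le j<k$, and suppose that for some $R\ge(\log e(H))^C$,
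\begin{equation}\label{eq:hyp}
r_i\ge R\quad(j<i\le k),\qquad\qquad \Delta_i^2\le V_{i+1}/R\quad(j<i<k).
\end{equation}
Then
\[\sum_{x\in\ZZ}\Big|\PP[X=x]-\EE\,\cN\big(x-X^{\le j};\sigma_{>j}\big)\Big|\le CR^{-c},\]
and each term of this sum is at most $CR^{-c}/\sigma_{>j}$.
\end{theorem}

Thus everything above degree $j$ acts as independent Gaussian noise, down to the scale of single integers. For $j=0$ the conclusion is the local central limit theorem. For $j=k-1$ the only hypothesis is the lower bound on $r_k$. By \cite{NP05}, the condition $r_i\to\infty$ holds exactly when the Gaussian analogue of the degree $i$ component of $X$ is asymptotically normal. The second condition in \eqref{eq:hyp} says that the fluctuations at level $i+1$ exceed the steps at level $i$. Both conditions can be checked from degrees alone, since row and column sums give
\begin{equation}\label{eq:schur}
\rho_i^2\le 4^k\max_{0<a<i}\Delta_a\Delta_{i-a}\qquad(i\ge2).
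\end{equation}

For example, suppose that $H$ has $n$ vertices and that every $s$-set lies in exactly $\lambda$ edges, where $2\le s<k$ and $\lambda\ge 1$ are fixed. Then \eqref{eq:hyp} holds with $j=s$ and $R\asymp n$, and $X^{\le s}$ is a polynomial in $|S|$. Its typical steps have order $n^{s-1}$, while $\sigma_{>s}\asymp n^{s/2}$. So every such design with $s=2$ exhibits the two-scale law predicted for progressions in \cite{BSS21}, and for $s\ge3$ the law breaks into separated Gaussian spikes.

\begin{remark}
The lower bound on $R$ is of the right form for the pointwise estimate. Let $H$ be a disjoint union of $r$ equal sunflowers with one-point kernels. Then $r_k=r$ and $\PP[X=0]\ge(1-p)^r$. Hence the pointwise estimate with $j=k-1$ is false when $r$ is a small multiple of $\log e(H)$.
\end{remark}

When two vertices lie in boundedly many edges, we can decide exactly when \eqref{eq:lclt} holds.

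\begin{theorem}\label{thm:codegree}
Fix $p\in(0,1)$, $k\ge3$ and $\lambda\ge1$. Let $H$ range over a sequence of $k$-uniform hypergraphs with $\tau:=\sqrt{e(H)}\to\infty$, $\Delta_2\le\lambda$ and $\Delta_1\le\lambda\tau$.
\begin{enumerate}
\item[(a)] There is $c>0$ such that, uniformly over integers $x$,
\[\PP[X=x]=\EE\,\cN\big(x-X^{\le2};\sigma_{>2}\big)+O(\tau^{-c}/\sigma)\qquad\text{and}\qquad\PP[X=x]=O(1/\sigma).\]
\item[(b)] Suppose also that $\Delta_1=o(\sigma)$. Then \eqref{eq:lclt} holds if and only if, for every fixed $K$,
\begin{equation}\label{eq:criterion}
\max_{1/\Delta_1\le t\le K/\tau}\ \prod_{v}\Big|1-p+p\exp\big(\ii tp^{k-1}d(v)\big)\Big|\longrightarrow0,
\end{equation}
where the maximum over an empty range is zero.
\end{enumerate}
\end{theorem}

In particular, \emph{a regular hypergraph on $n$ vertices with $k\ge 3$ and bounded codegrees obeys the local central limit theorem if and only if its degree is $o(n)$.} So \eqref{eq:lclt} fails for Steiner triple systems and Latin squares. It fails for the $k$-element progressions in $\ZZ/n\ZZ$ with no condition on $n$, as was suggested in \cite{BSS21}. On the other hand, it holds for triangles in a $p$-random subgraph of any graph with $\tau^2$ triangles in which each edge lies in $o(\tau)$ triangles.

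The method also applies to some hypergraphs in which intermediate levels have low rank.

\begin{theorem}\label{thm:copies}
Fix $p\in(0,1)$, $s\ge2$, and a connected $s$-uniform hypergraph $F$ with at least two edges. Let $X$ count copies of $F$ in the binomial random $s$-uniform hypergraph with $n$ vertices and edge probability $p$. Then $\PP[X=x]=\cN(x-\mu;\sigma)+O(n^{-c}/\sigma)$ uniformly in $x\in\ZZ$, for some $c>0$.
\end{theorem}

\subsection*{Related Work}
Gilmer and Kopparty \cite{GK16} proved \eqref{eq:lclt} for triangles in $G(n,p)$, and Berkowitz \cite{B2} proved it for cliques. Following the anticoncentration bounds of Fox, Kwan, and Sauermann \cite{FKS21}, Sah and Sawhney \cite{SS22} proved the case $s=2$ of Theorem~\ref{thm:copies} and the local limit theorem for progressions in $\ZZ/n\ZZ$ with $\gcd(n,(k-1)!)=1$. These are the closest earlier results. In those cases their error terms are better than ours, as we make no attempt to optimize $c$. Joint subgraph counts are treated in \cite{SSZ24}. Triangles and cliques with $p\to0$, a regime which we do not consider, are treated in \cite{AM23,CHZ26}.

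For general hypergraphs, deviation estimates and central limit theorems appear in \cite{FGSS,GKS}. Kwan, Sah, Sauermann, and Sawhney \cite{KSSS23} determined the point probabilities in the bulk up to constant factors when $H$ is a Ramsey graph, and they identified the role of additive structure in the degree sequence. We know of no earlier local limit theorem for a general class of hypergraphs with $k\ge3$. On Wiener chaos, convergence in law can be upgraded to convergence in total variation \cite{NP13}, and normal convergence can be upgraded to smooth convergence of densities \cite{HMP}. Theorem~\ref{thm:main} may be viewed as a lattice counterpart of these results.

\subsection*{Outline of Paper}
Section~\ref{sec:expansion} sets up the Fourier expansion and describes the argument. Sections~\ref{sec:decay} and~\ref{sec:indep} contain the two main estimates. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:codegree} in Section~\ref{sec:codegree}, and we close with questions in Section~\ref{sec:conclusion}. Theorem~\ref{thm:copies} is proved in Appendix~\ref{app:copies}.

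\section{Expansion into the $p$-biased Basis and Outline of the Argument}\label{sec:expansion}

Implied constants, and the small and large positive constants $c$ and $C$, depend only on $k$ and $p$ (and on $\lambda$ or $F$ where these appear). They may change from line to line. In a hypothesis such as $T\ge(\log e(H))^C$, the constant $C$ is sufficiently large. Our estimates are trivial when their large parameter is bounded, so we always assume that it is large.

Let $x_v$ be the indicator of $v\in S$, let $y_v=(x_v-p)/\sqrt{p(1-p)}$, and let $y_P=\prod_{v\in P}y_v$. The $y_P$ form an orthonormal basis. We write $f=\sum_P\hat f(P)y_P$, and we denote by $f^{=i}$, $f^{\le i}$ and $f^{>i}$ the parts of the indicated degrees. Expanding each edge gives
\[\hat X(P)=p^{k-|P|}\big(p(1-p)\big)^{|P|/2}d(P).\]
Hence $\|X^{=i}\|_2^2\asymp V_i$. For $|P|=i$, the degrees of the $(i+1)$-sets containing $P$ sum to $(k-i)d(P)$, so $V_{i+1}\le kV_i$. Therefore
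\[\sigma_{>j}^2\asymp V_{j+1},\qquad e(H)=V_k\lesssim V_i\lesssim e(H)^2.\]

We use hypercontractivity \cite[Theorem~10.21]{O14}: if $Y$ is a polynomial of degree $\ell\le2k$ in independent $p$-biased bits and $q\ge2$, then
\begin{equation}\label{eq:hyper}
\|Y\|_q\le(Cq)^{\ell/2}\|Y\|_2,\qquad\text{and so}\qquad\PP\big[|Y|>a\|Y\|_2\big]\lesssim\exp(-a^c).
\end{equation}

\subsection*{Boxes and tensors}
A \emph{box} is a tuple $(U_1,\dots,U_\ell)$ of disjoint sets of vertices, called classes, with $2\le\ell\le k$. A \emph{tensor} on it is a function $A\colon U_1\times\dots\times U_\ell\to\RR$. We identify elements of this product with $\ell$-sets and call them transversals. We write $\|\cdot\|$ for the Frobenius norm, and call $\|A\|^2$ the \emph{mass} of $A$. A \emph{slice} in direction $i$ is obtained by fixing the $i$th coordinate. For $I\subseteq[\ell]$ let $A_I$ be $A$ viewed as a matrix with rows indexed by $\prod_{i\in I}U_i$. With $I$ ranging over the nonempty proper subsets of $[\ell]$, put
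\[\rho(A)=\max_I\|A_I\|_{\mathrm{op}},\qquad\kappa(A)=\sum_I\|A_IA_I^{T}\|^2\le2^\ell\rho(A)^2\|A\|^2.\]
Neither quantity increases when the classes are replaced by subsets. In each direction, the squares of the masses of the slices sum to at most $\kappa(A)$.

For a homogeneous polynomial $G=\sum_{|P|=\ell}\hat G(P)y_P$, define $\rho(G)$ in the same way as $\rho_\ell$, with $\hat G$ in place of $d$; for $\ell=1$ it is the largest absolute value of a coefficient. Thus $\rho(X^{=i})\asymp\rho_i$. The restriction $A$ of $\hat G$ to the transversals of a box has $\rho(A)\le\rho(G)$. A random partition into $\ell$ classes shows that some box has $\|A\|\gtrsim\|G\|_2$.

For vectors $\xi^i\in\RR^{U_i}$, $i<\ell$, and $v\in U_\ell$, let
\[w_v(\xi)=\sum_{u_1,\dots,u_{\ell-1}}A(u_1,\dots,u_{\ell-1},v)\,\xi^1_{u_1}\cdots\xi^{\ell-1}_{u_{\ell-1}}.\]

\begin{lemma}\label{lem:variance}
Let the $\xi^i_u$ be independent and identically distributed, with mean zero, variance $\alpha$ and size $O(1)$. For each $i$ let $\eta^i$ be either $\xi^i$ or an independent copy of it. Then $\langle w(\xi),w(\eta)\rangle$ has variance $O(\kappa(A))$. Its mean is $\alpha^{\ell-1}\|A\|^2$ if $\eta=\xi$, and is zero otherwise.
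\end{lemma}
\begin{proof}
Write $\xi^i_a\eta^i_b=\alpha_i\one_{a=b}+\zeta^i_{ab}$, where $\alpha_i=\alpha$ if $\eta^i=\xi^i$ and $\alpha_i=0$ otherwise. Then
\[\langle w(\xi),w(\eta)\rangle=\sum_{I\subseteq[\ell-1]}\Big(\prod_{i\in[\ell-1]\setminus I}\alpha_i\Big)\sum_{P,P'}(A_IA_I^T)(P,P')\prod_{i\in I}\zeta^i_{P_iP'_i}.\]
The $\zeta^i_{ab}$ are centered and bounded, and the families $\zeta^i$ are independent. Also $\zeta^i_{ab}$ and $\zeta^i_{a'b'}$ are uncorrelated unless $\{a,b\}=\{a',b'\}$. So the term $I=\emptyset$ is the mean, and every other term has second moment $O(\|A_IA_I^T\|^2)$.
\end{proof}

\subsection*{Decoupling}
Given a box, take two independent copies of the variables in each of $U_1,\dots,U_{\ell-1}$, and one copy of all other variables. For $\omega\in\{0,1\}^{\ell-1}$ let $x^\omega$ use copy $\omega_i$ on $U_i$. For a complex function $\Phi$ put $\cD\Phi=\prod_\omega\mathcal C^{|\omega|}\Phi(x^\omega)$, where $\mathcal C$ is complex conjugation. Write $\EE_U$ for the expectation over the variables in $U$. Applying Cauchy--Schwarz $\ell-1$ times, as in \cite{BNS92,B2}, gives
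\begin{equation}\label{eq:decouple}
|\EE\Phi|^{2^{\ell-1}}\le\EE\,\cD\Phi\le\EE\big|\EE_{U_\ell}\cD\Phi\big|.
\end{equation}
Call a real polynomial $g$ \emph{degenerate} for the box if none of its monomials meets every class. In that case $\cD e^{\ii g}$ has modulus one and does not depend on the variables in $U_\ell$. Hence multiplying $\Phi$ by $e^{\ii g}$ does not change the right side of \eqref{eq:decouple}.

\subsection*{Overview of the Main Arguments}
At a frequency $t$ with $|t|\sigma_{>j}$ large, we must show that $\EE e^{\ii tX}$ is tiny. Berkowitz \cite{B2}, and later Sah and Sawhney \cite{SS22}, do this by decoupling on a box whose size is tuned to $t$, and then expanding the remaining error in a Taylor series. Their boxes are built by hand. We show that large stable rank always supplies a suitable box, by thinning the classes one at a time. When $|t|$ is close to $\pi$ we use instead a large induced matching, which exists because the coefficients of $X$ are $0$ or $1$.

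At the remaining frequencies it is not enough to approximate the characteristic function. The variable $X^{\le j}$ may be spread over a range far larger than $\sigma_{>j}$, and for total variation we need $X^{>j}$ to be nearly independent of its exact location. We prove this by tilting the measure with a parameter $z$. For real $z$ the tilted expectation of a bounded function is bounded by one. For complex $z$, decoupling bounds it by a polynomial in $e(H)$. The maximum principle then forces it to be nearly constant near $z=0$. This last step is modeled on the use of bounded polynomials in communication complexity \cite{R03}. A Gaussian form of asymptotic independence between chaoses appears in \cite{NNP16}.

\section{Bounding the Characteristic Function}\label{sec:decay}

\subsection{Perturbed linear phases}
Let $\|\theta\|_\TT$ be the distance from $\theta$ to $2\pi\ZZ$. The next lemma is a form of the Taylor expansion argument of \cite{B2}.

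\begin{lemma}\label{lem:perturb}
Let $U$ be a set of vertices. Let $\theta_v$, $v\in U$, be real functions of the variables outside $U$, and put $D=\sum_{v\in U}\|\theta_v\|_\TT^2$. If $N\ge1$ and $Y$ is a real polynomial of degree at most $k$ with $\|Y\|_2\le1/N$, then
\[\EE\Big|\EE_U\exp\Big(\ii\sum_{v\in U}\theta_vx_v+\ii Y\Big)\Big|\le\PP[D<N]+O\big(\exp(-N^c)\big).\]
\end{lemma}
\begin{proof}
Let $q=\lfloor N^{1/(2k)}\rfloor$. By \eqref{eq:hyper}, $\|Y\|_{2q}\le1/e$. So $\Pi=\sum_{a<q}(\ii Y)^a/a!$ has degree at most $kq$, and it satisfies $\|\Pi\|_2\le e$ and $\EE|e^{\ii Y}-\Pi|\le e^{-q}$.

Fix the variables outside $U$ so that $D\ge N$, and let $\Psi=\exp(\ii\sum\theta_vx_v)$. Write $e^{\ii\theta_vx_v}=a_v+b_vy_v$. Then $|a_v|^2+|b_v|^2=1$ and $|b_v|^2=2p(1-p)(1-\cos\theta_v)\gtrsim\|\theta_v\|_\TT^2$. Therefore
\[\|\Psi^{\le kq}\|_2^2\le4^{kq}\sum_P4^{-|P|}|\hat\Psi(P)|^2=4^{kq}\prod_{v\in U}\Big(1-\frac34|b_v|^2\Big)\le e^{-cN}.\]
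It follows that $|\EE_U\Psi\Pi|\le e^{-cN/2}(\EE_U|\Pi|^2)^{1/2}$. Now average over the other variables.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $f=\sum_v\theta_vx_v+Y$, where the $\theta_v$ are real constants and $Y$ is a real polynomial of degree at most $k$. Put $D=\sum_v\|\theta_v\|_\TT^2$ and $T=D/(1+\Var Y)$. Then $|\EE e^{\ii f}|\lesssim\exp(-T^c)$.
\end{lemma}
\begin{proof}
Greedily form $\Omega(D/\sqrt T)$ disjoint sets $U$ with $\sum_{v\in U}\|\theta_v\|_\TT^2\in[\sqrt T,\sqrt T+\pi^2]$. Each monomial of $Y$ meets at most $k$ of them. So for one of these sets, the monomials meeting $U$ have total squared coefficient $O(\sqrt T\Var Y/D)=O(T^{-1/2})$. Apply Lemma~\ref{lem:perturb} to these monomials, with $N\asymp T^{1/4}$. The other terms do not involve $U$.
\end{proof}

\subsection{Passing to a smaller box}

\begin{proposition}\label{prop:box}
Let $f$ be a real polynomial of degree at most $k$, and let $A$ be the restriction of $\hat f$ to the transversals of a box $(U_1,\dots,U_\ell)$. Let $\gamma=\sum\hat f(Q)^2$, summed over all $Q$ with $|Q|>\ell$ which meet every class. Suppose that $T\ge(\log(2+\|A\|))^C$ and
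\[\max|A|^2\le1/T,\qquad\|A\|^2\ge T,\qquad\rho(A)^2+\gamma\le\|A\|^2/T.\]
Then $|\EE e^{\ii f}|\lesssim\exp(-T^c)$.
\end{proposition}

Give each transversal $P$ the \emph{cost} $\sum_{Q\supsetneq P}\hat f(Q)^2$. The total cost is at most $2^k\gamma$. For any sub-box, the analogue of $\gamma$ is at most the total cost of its transversals.

\begin{lemma}\label{lem:thin}
In the setting of Proposition~\ref{prop:box}, let $N=T^{1/(2k)}$. After reordering the classes, there is a sub-box of total cost at most $N^{-2}$ on which the restriction $B$ of $A$ satisfies
\[N^{1/4}\le\|B\|^2\le2N^{1/2},\qquad\kappa(B)\le N^{-3/4}\|B\|^4,\]
and every slice of $B$ in direction $\ell$ has mass at most $N^{-1/2}$.
\end{lemma}
\begin{proof}
Let $\eta=N^{-1/2}$ and $L=\log\|A\|$. We process the directions $i=1,2,\dots$ in turn. Let $m$, $\kappa$ and $\Gamma$ denote the mass, the value of $\kappa(\cdot)$ and the total cost of the current sub-box. Initially $m\ge T$ and $\kappa/m^2+\Gamma/m\lesssim1/T$.

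At step $i$, sort the slices in direction $i$ into a \emph{light} group, with masses at most $\eta$, and $O(L)$ groups with masses in dyadic ranges $(\beta/2,\beta]$, where $\beta\ge2\eta$. Put $\beta=\eta$ for the light group. Keep only the group of largest total mass $m'\gtrsim m/L$. If $m'\le N\beta$, the step is complete. Otherwise keep each of its slices independently with probability $\delta=N\beta/m'$.

Consider this random choice. The new mass has mean $N\beta$ and variance at most $N\beta^2$. The new cost has mean at most $\delta\Gamma$. To control $\kappa$, take one of the matrices in its definition, transposed if necessary so that direction $i$ indexes rows. This matrix is a stack of blocks $M_v$, one for each slice. With $\epsilon_v$ the indicator that slice $v$ is kept,
\[\EE\Big\|\sum_v\epsilon_vM_v^TM_v\Big\|^2\le\delta^2\Big\|\sum_vM_v^TM_v\Big\|^2+\delta\sum_v\|M_v\|^4.\]
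So the new value of $\kappa$ has mean at most $\delta^2\kappa+2^kN\beta^2$. By the inequalities of Chebyshev and Markov, there is an outcome with mass in $[N\beta/2,2N\beta]$ in which the cost and $\kappa$ are at most four times these bounds. In either case the step produces
\[\min\Big\{\frac{cm}{L},\frac{N\eta}2\Big\}\le m_{\mathrm{new}}\le2N\beta,\qquad\frac{\kappa_{\mathrm{new}}}{m_{\mathrm{new}}^2}\lesssim L^2\frac{\kappa}{m^2}+\frac1N,\qquad\frac{\Gamma_{\mathrm{new}}}{m_{\mathrm{new}}}\lesssim L\frac{\Gamma}{m}.\]
If the chosen group was light, we stop. Otherwise at most $4N$ vertices remain in $U_i$, and we continue.

If we reach step $\ell$, each slice in direction $\ell$ has mass at most $(4N)^{k-1}/T\le\eta$. So the process does stop, and we make the stopping direction the last one. At that point
\[N^{1/2}L^{-k}\lesssim m\le2N^{1/2},\qquad\kappa/m^2\lesssim L^{2k}/N,\qquad\Gamma\lesssim N^{1/2}L^k/T.\]
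Since $L\le T^{1/C}$ and $T\ge N^4$, these imply the stated bounds.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Apply \eqref{eq:decouple} to $e^{\ii f}$ on the sub-box from Lemma~\ref{lem:thin}. Let $\xi^i$ be the difference of the two copies of $y$ on the $i$th class, and let $w_v=w_v(\xi)$ be formed from $B$. Up to a factor of modulus one which does not involve the last class,
\[\cD e^{\ii f}=\exp\Big(\ii\sum_vw_vy_v+\ii Y\Big).\]
Here $Y$ comes from the sets of size greater than $\ell$ which meet every class, so $\|Y\|_2\lesssim1/N$.

By Lemma~\ref{lem:variance}, $\sum w_v^2$ has mean at least $2\|B\|^2$ and standard deviation $O(N^{-3/8}\|B\|^2)$. By \eqref{eq:hyper}, it is at least $\|B\|^2\ge N^{1/4}$ with probability $1-O(\exp(-N^c))$. Next let $\theta_v=w_v/\sqrt{p(1-p)}$, let $m_v\le N^{-1/2}$ be the mass of slice $v$, and let $q=\lfloor N^{1/(4k)}\rfloor$. Then
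\[\PP[\max|\theta_v|>1]\le\sum_v(Cq)^{kq/2}m_v^{q/2}\le2N\big((Cq)^{k/2}N^{-1/4}\big)^q\lesssim\exp(-N^c).\]
Outside these two bad events, $\sum\|\theta_v\|_\TT^2\ge N^{1/4}$. Lemma~\ref{lem:perturb} with $N^{1/4}$ in place of $N$ finishes the proof.
\end{proof}

\subsection{The highest frequencies}
Proposition~\ref{prop:box} needs small coefficients, so it does not reach frequencies of order one. For these we use the next lemma.

\begin{lemma}\label{lem:matching}
Suppose that $r=r_k\ge(\log e(H))^C$, and let $M=\lfloor r^{1/(4k)}\rfloor$. Then there is a box with $k$ classes in which the transversal edges of $H$ are exactly $M$ pairwise disjoint edges.
\end{lemma}
\begin{proof}
Take a box whose set $E$ of transversal edges has $|E|\gtrsim e(H)$, and let $A$ be the indicator of $E$. Then $\rho(A)^2\lesssim|E|/r$. For $e\in E$ and $I\subseteq[k]$ write $e_I$ for the projection of $e$ to the classes in $I$. By pigeonholing there are numbers $d_I$ and a set $E'\subseteq E$, with $L:=|E|/|E'|\lesssim(\log e(H))^{2^k}$, such that for all $e\in E'$ and all $I$ the number of edges of $E$ containing $e_I$ lies in $[d_I,2d_I)$.

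Let $\mu_I$ be the law of $e_I$ for a uniformly random $e\in E'$, and let $n_I$ be the size of its support. Then $n_I\le|E|/d_I$, so
\[\|\mu_I\|^2\le\max\mu_I\le2d_I/|E'|\le2L/n_I.\]
For any partition $I_1,\dots,I_b$ of $[k]$ we have $\prod_an_{I_a}\ge|E'|$. If $b\ge2$, it follows that
\[\langle A,\mu_{I_1}\otimes\dots\otimes\mu_{I_b}\rangle\le\rho(A)\prod_a\|\mu_{I_a}\|\lesssim L^{(k+1)/2}r^{-1/2}\le r^{-1/3}.\]

Choose $e^1,\dots,e^M\in E'$ independently and uniformly. For each nonconstant map $a\colon[k]\to[M]$, the last display bounds the probability that $(e^{a(1)}_1,\dots,e^{a(k)}_k)\in E$. As $M^k\le r^{1/4}$, there is an outcome in which none of these tuples is an edge. The $e^a$ are then disjoint, since a shared vertex would produce such an edge. Take the classes $\{e^1_i,\dots,e^M_i\}$, $i\in[k]$.
\end{proof}

\begin{proposition}\label{prop:top}
Suppose that $r=r_k\ge(\log e(H))^C$. For every real polynomial $g$ of degree less than $k$ and every $|t|\le\pi$,
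\[\big|\EE e^{\ii(tX+g)}\big|\lesssim\exp\big(-\min\{t^2e(H),r\}^c\big).\]
\end{proposition}
\begin{proof}
If $|t|\le r^{-1/(16k)}$, apply Proposition~\ref{prop:box} to a box with $k$ classes which contains a constant fraction of the edges. Here $\gamma=0$ and $\|A\|^2\asymp t^2e(H)$, and we may take $T=c\min\{t^2e(H),r^{1/(8k)}\}$.

Otherwise apply \eqref{eq:decouple} on the box from Lemma~\ref{lem:matching}. Apart from the monomials of its $M$ edges, $tX+g$ is degenerate. Hence
\[\big|\EE e^{\ii(tX+g)}\big|^{2^{k-1}}\le\big(\EE|1-p+pe^{\ii t\xi}|\big)^M,\]
where $\xi$ is a product of $k-1$ independent differences of two bits. Since $|\xi|=1$ with probability $(2p(1-p))^{k-1}$, the right side is at most $\exp(-cMt^2)\le\exp(-cr^{1/(8k)})$.
\end{proof}

\section{Independence from Polynomials of Lower Degree}\label{sec:indep}

Let $\mathcal P$ be a linear space of real polynomials and let $h\ge1$. We say that a function $\Psi$ is \emph{$h$-simple over $\mathcal P$} if $|\Psi|\le1$ everywhere and $\Psi=\int e^{\ii g}\,d\nu(g)$ for some complex measure $\nu$ on $\mathcal P$ of total variation at most $e^h$. The point of this section is that the errors below are linear in $h$, rather than in $e^h$.

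\begin{lemma}\label{lem:partite}
Let $A$ be a tensor on a box $(U_1,\dots,U_\ell)$ with $\|A\|\le1$ and $\rho(A)\le\rho$, and let $G=\sum_PA(P)y_P$. If $\Psi$ is $h$-simple over the degenerate polynomials, then
\[\big|\EE[\Psi e^{\ii G}]-e^{-\|A\|^2/2}\,\EE\Psi\big|\lesssim h\rho^c.\]
\end{lemma}
\begin{proof}
We may assume that $\rho$ is small. Write $G=\sum_{v\in U_\ell}w_vy_v$, where $w_v=w_v(y)$ depends on the first $\ell-1$ classes. We have $\kappa(A)\lesssim\rho^2$. So \eqref{eq:hyper} and Lemma~\ref{lem:variance} give
\begin{equation}\label{eq:moments}
\EE\sum w_v^4\lesssim\rho^2,\qquad\EE\Big(\sum w_v^2-\|A\|^2\Big)^2\lesssim\rho^2.
\end{equation}
Let $\epsilon=\rho^{1/4}$, and let $\cG$ be the event that $\max|w_v|\le\epsilon$ and $\sum w_v^2\le2$. By \eqref{eq:moments} it fails with probability $O(\rho)$. For complex $z$ define
\[\Phi_z=\one_\cG\prod_{v\in U_\ell}(1+zw_vy_v),\qquad J(z)=\EE[\Psi\Phi_z].\]
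Then $J$ is a polynomial in $z$. Let $Z=\rho^{-c_0}$, where $c_0\le1/12$ is a small constant chosen below.

\emph{Real $z$.} For $z\in[-Z,Z]$ every factor of $\Phi_z$ is nonnegative, and $\EE_{U_\ell}\Phi_z=\one_\cG$. Hence $|J(z)|\le1$.

\emph{Complex $z$.} Let $|z|\le Z$. Write $w^\omega$ for $w$ evaluated at $x^\omega$, and put $z_\omega=\mathcal C^{|\omega|}z$. The function $\cD\Phi_z$ vanishes unless $\cG$ holds at every $x^\omega$. When it does hold, $\EE_{U_\ell}\cD\Phi_z=\prod_v(1+\zeta_v)$, where
\[\zeta_v=\sum_{\{\omega,\omega'\}}z_\omega z_{\omega'}w_v^\omega w_v^{\omega'}+O\Big(Z^3\sum_\omega|w^\omega_v|^3\Big)\]
and the first sum is over pairs of distinct indices. Using $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$, we obtain
\[\big|\EE_{U_\ell}\cD\Phi_z\big|\le\exp\Big(Z^2\sum_{\{\omega,\omega'\}}|\langle w^\omega,w^{\omega'}\rangle|+O(Z^3\epsilon+Z^4\epsilon^2)\Big).\]
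The error term is $O(1)$, and on the event under consideration each inner product is at most $2$ in absolute value. By Lemma~\ref{lem:variance}, each inner product has $L^2$ norm $O(\rho)$. So by \eqref{eq:hyper} it exceeds $\rho^{1/2}$ in absolute value with probability $O(\exp(-\rho^{-c_1}))$, for some $c_1>0$. Choosing $c_0<c_1/2$ gives
\[\EE\big|\EE_{U_\ell}\cD\Phi_z\big|\lesssim1+\exp(CZ^2-\rho^{-c_1})\lesssim1.\]
By \eqref{eq:decouple}, $|\EE e^{\ii g}\Phi_z|\lesssim1$ for every degenerate $g$. Therefore $|J(z)|\le e^{Ch}$.

\emph{The maximum principle.} On the upper half of the disc $|z|<Z$, the function $\frac2\pi\arg\frac{Z+z}{Z-z}$ is harmonic, with boundary values $0$ on the diameter and $1$ on the arc. Compare it with the subharmonic function $\log|J|$, and argue likewise on the lower half. This gives $\log|J(z)|\lesssim h|z|/Z$ for $|z|\le Z/2$. So $J$ is bounded by a constant on the disc of radius $Z/(2h)$. We may assume that this radius is at least $2$, as otherwise the lemma is trivial. By the Schwarz lemma,
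\begin{equation}\label{eq:flat}
|J(\ii)-J(0)|\lesssim h/Z.
\end{equation}

Finally, $J(0)=\EE\Psi+O(\rho)$. On $\cG$ we have
\[\Phi_{\ii}=\exp\Big(\ii G+\frac12\sum w_v^2y_v^2+O(\epsilon)\Big),\]
and $\sum w_v^2y_v^2=O(1)$. By \eqref{eq:moments}, this last sum differs from $\|A\|^2$ by $O(\rho)$ in $L^2$. Hence $J(\ii)=e^{\|A\|^2/2}\EE[\Psi e^{\ii G}]+O(\epsilon)$, and \eqref{eq:flat} completes the proof.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $G$ be homogeneous of degree $\ell\in[k]$, with $\|G\|_2\le K$ and $\rho(G)\le\rho$, where $K\ge1$. If $\Psi$ is $h$-simple over the polynomials of degree less than $\ell$, then
\[\big|\EE[\Psi e^{\ii G}]-e^{-\|G\|_2^2/2}\,\EE\Psi\big|\lesssim K^2h\rho^c.\]
\end{proposition}
\begin{proof}
Assume $\rho\le1$. If $\ell=1$ then $\Psi$ is constant, and comparing the two products factor by factor gives the error $O(\sum|\hat G(v)|^3)=O(K^2\rho)$.

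Let $\ell\ge2$. Let $c_2\le1$ be the exponent in Lemma~\ref{lem:partite} and put $b=\lceil\rho^{-c_2/(2\ell)}\rceil$. We may assume that $K^4/b$ is less than a small constant, as otherwise the claim is trivial. The influences $I_v=\sum_{P\ni v}\hat G(P)^2$ are at most $\rho^2$, and they sum to at most $\ell K^2$. Partition the vertices randomly into $b$ classes, and let $G_0$ consist of the monomials with two vertices in one class. Then
\[\EE\|G_0\|_2^2\lesssim K^2/b,\qquad\EE\sum_{\text{classes }U}\Big(\sum_{v\in U}I_v\Big)^2\lesssim K^4/b+K^2\rho^2,\]
where the expectations are over the partition. So we can fix a partition in which $\|G_0\|_2^2\lesssim K^2/b$ and each class has total influence at most $1$.

Discarding $G_0$ changes both sides by $O(Kb^{-1/2})$. What remains is $\sum_BG_B$, where $B$ ranges over the boxes formed by $\ell$ of the classes and $G_B$ is supported on the transversals of $B$. Each $G_B$ has norm at most $1$. Polynomials of degree less than $\ell$ are degenerate for $B$, and so is $G_{B'}$ for $B'\ne B$. We may therefore use Lemma~\ref{lem:partite} to replace the factors $e^{\ii G_B}$ by $e^{-\|G_B\|_2^2/2}$ one at a time, absorbing the remaining factors into $\Psi$. The total error is $O(Kb^{-1/2}+b^\ell h\rho^{c_2})$.
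\end{proof}

\section{Proof of the Local Limit Theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=R^\varepsilon$ for a small constant $\varepsilon>0$, and put $t_0=(K^k/V_{j+1})^{1/2}$. Since $R\le r_k\le e(H)\lesssim V_{j+1}$, we have $t_0\le\pi$. Taking $C$ large in terms of $\varepsilon$ makes $K$ exceed any required power of $\log e(H)$. Write $g=X^{\le j}$ and $G=X^{>j}$.

\emph{High frequencies.} We claim that
\begin{equation}\label{eq:high}
\big|\EE e^{\ii(tX+\theta g)}\big|\lesssim\exp(-K^c)\le e(H)^{-10}\qquad(t_0\le|t|\le\pi,\ \theta\in\RR).
\end{equation}
Let $i>j$ be the largest index with $t^2V_i\ge K^{k-i+1}$; the index $j+1$ has this property. If $i=k$, then \eqref{eq:high} follows from Proposition~\ref{prop:top}. Otherwise the maximality of $i$ and \eqref{eq:hyp} give
\[\Var(tX^{>i})\lesssim K^{k-i}\le t^2V_i/K,\qquad t^2\Delta_i^2\le t^2V_{i+1}/R\le K^k/R\le1/K.\]
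If $i\ge2$, take a box with $i$ classes which carries a constant fraction of the mass of $X^{=i}$. The polynomial $\theta g$ has degree less than $i$, and $r_i\ge R$. So Proposition~\ref{prop:box} applies with $T\asymp K$. If $i=1$, then $g$ is constant and Lemma~\ref{lem:linear} applies with $D\asymp t^2V_1$ and $T\gtrsim K$. This proves the claim.

\emph{Low frequencies.} Let $\Lambda(u)=\max\{0,1-|u|\}$. This is the characteristic function of a probability measure, and its integer translates sum to $1$. Put $\Lambda_m=\Lambda(g-m)$ for $m\in\ZZ$. The formula for $\hat X$ gives $|g|\lesssim e(H)$, so only $O(e(H))$ of the $\Lambda_m$ are nonzero. Hence for any complex numbers $\epsilon_m$ of modulus one, the function
\[\Psi=e^{\ii tg}\sum_m\epsilon_m\Lambda_m\]
is $h$-simple over the polynomials of degree at most $j$, with $h\lesssim\log e(H)\le K$.

Let $|t|\le t_0$. For $i>j$ we have $\|tX^{=i}\|_2\lesssim K^{k/2}$ and $\rho(tX^{=i})\lesssim K^{k/2}R^{-1/2}\le R^{-1/4}$. Apply Proposition~\ref{prop:indep} to $tX^{=i}$ for $i=k,k-1,\dots,j+1$ in turn, each time absorbing the lower levels into $\Psi$. With a suitable choice of the $\epsilon_m$, this gives
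\begin{equation}\label{eq:low}
\sum_m\Big|\EE\Big[\Lambda_me^{\ii tg}\big(e^{\ii tG}-e^{-\sigma_{>j}^2t^2/2}\big)\Big]\Big|\lesssim K^{k+1}R^{-c},
\end{equation}
where $c$ does not depend on $\varepsilon$.

\emph{Inversion.} For integers $m$ and $x$ define
\begin{align*}
a_m(x)&=\EE[\Lambda_m\one_{X=x}]=\frac1{2\pi}\int_{-\pi}^\pi e^{-\ii tx}\,\EE[\Lambda_me^{\ii tg}e^{\ii tG}]\,dt,\\
b_m(x)&=\EE[\Lambda_m\,\cN(x-g;\sigma_{>j})]=\frac1{2\pi}\int_\RR e^{-\ii tx}\,\EE[\Lambda_me^{\ii tg}]\,e^{-\sigma_{>j}^2t^2/2}\,dt.
\end{align*}
Their sums over $m$ are the two quantities we wish to compare. Each $\Lambda_m$ is an average of functions $e^{\ii\theta(g-m)}$, so \eqref{eq:high} bounds the first integrand for $|t|\ge t_0$. Together with \eqref{eq:low}, this yields
\begin{equation}\label{eq:local}
\sum_m\sup_x|a_m(x)-b_m(x)|\lesssim t_0K^{k+1}R^{-c}+e(H)^{-9}+\frac{e^{-cK}}{\sigma_{>j}}\lesssim\frac{R^{-c_3}}{\sigma_{>j}}
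\end{equation}
for some $c_3>0$, provided that $\varepsilon$ is small enough. This proves the pointwise estimate.

For the sum over $x$, let $W=R^{c_3/2}\sigma_{>j}$. By \eqref{eq:local}, the pairs $(m,x)$ with $|x-m|\le W$ contribute $O(R^{-c_3/2})$ to $\sum_{m,x}|a_m(x)-b_m(x)|$. On the support of $\Lambda_m$ we have $|g-m|\le1$. Hence the remaining $a_m(x)$ sum to at most $\PP[|G|>W-1]\lesssim R^{-c_3}$, by Chebyshev's inequality. The Gaussian tail gives the same bound for the remaining $b_m(x)$.
\end{proof}

\section{Proof of the Criterion for Bounded Codegrees}\label{sec:codegree}

We now work under the hypotheses of Theorem~\ref{thm:codegree}. For $i\ge2$ we have $V_i\asymp\tau^2$. Also $\sigma^2\asymp V_1\lesssim\Delta_1\tau^2\lesssim\tau^3$. By \eqref{eq:schur}, $\rho_2\lesssim\Delta_1$, and $\rho_i\lesssim\Delta_1^{1/2}\lesssim\tau^{1/2}$ for $i\ge3$. In particular $r_k\gtrsim\tau$. Put $a_v=p^{k-1}d(v)$, so that $X^{=1}=\sum a_v(x_v-p)$, and define
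\[\varphi(t)=\EE e^{\ii tX},\qquad\psi(t)=e^{-\sigma_{>2}^2t^2/2}\,\EE e^{\ii tX^{\le2}},\qquad D(t)=\sum_v\|ta_v\|_\TT^2.\]
Let $\chi(t)$ be the product in \eqref{eq:criterion}. Note that $\chi(t)\le e^{-cD(t)}$, and that $D(t)\asymp t^2\sigma^2$ for $|t|\le1/\Delta_1$. Applying Proposition~\ref{prop:indep} to the levels $k,\dots,3$ gives
\begin{equation}\label{eq:phipsi}
|\varphi(t)-\psi(t)|\lesssim(1+|t|\tau)^C\tau^{-c}.
\end{equation}

\begin{lemma}\label{lem:level}
For $1\le u\le\tau^c$ let $E_u$ be the set of $t\in[-\pi,\pi]$ with $\max\{|\varphi(t)|,|\psi(t)|\}\ge e^{-u}$. Every $t\in E_u$ satisfies $|t|\tau\lesssim u^C$ and $D(t)\lesssim u^C$. Moreover $E_u$ has measure $O(u^C/\sigma)$.
\end{lemma}
\begin{proof}
The bound on $|t|\tau$ follows from Proposition~\ref{prop:top} for $\varphi$, and from the Gaussian factor for $\psi$. The nonlinear parts of $tX$ and $tX^{\le2}$ then have variance $O(u^C)$, so Lemma~\ref{lem:linear} bounds $D(t)$.

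Since $\Delta_1\lesssim\tau$, we can cover $E_u$ by $O(u^C)$ intervals of length $1/\Delta_1$. If $t,t'\in E_u$ lie in the same interval, then
\[|t-t'|\sigma\asymp D(t-t')^{1/2}\le D(t)^{1/2}+D(t')^{1/2}\lesssim u^C.\]
So each interval meets $E_u$ in a set of measure $O(u^C/\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}(a)]
Take $u=(\log\tau)^2$. Using \eqref{eq:phipsi} on $E_u$, we get
\[\int_{-\pi}^\pi|\varphi-\psi|\lesssim u^C\tau^{-c}/\sigma+e^{-u}\lesssim\tau^{-c/2}/\sigma.\]
The integral of $|\psi|$ over $|t|>\pi$ is $O(e^{-c\tau^2})$, so Fourier inversion gives the first assertion. Summing Lemma~\ref{lem:level} over integers $u\le\tau^c$ gives
\begin{equation}\label{eq:integrable}
\int_{-\pi}^\pi|\varphi(t)|^{1/2}\,dt\lesssim1/\sigma,
\end{equation}
which implies the second.
\end{proof}

For part (b) we must check that the nonlinear terms cannot cancel a peak of $\chi$.

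\begin{lemma}\label{lem:peak}
Along any sequence in which $t\tau$ and $D(t)$ are bounded, $|\varphi(t)|=\Theta(\chi(t))+o(1)$. The implied constants may depend on these bounds.
\end{lemma}
\begin{proof}
By \eqref{eq:phipsi} it suffices to prove this for $|\EE e^{\ii tX^{\le2}}|$. Let $\theta_v\in[-\pi,\pi]$ be congruent to $ta_v$ modulo $2\pi$, and let $B=\{v:|\theta_v|>\tau^{-1/4}\}$. Then $|B|=O(\tau^{1/2})$. The monomials of $tX^{=2}$ which meet $B$ have total variance $O(t^2|B|\Delta_1)=o(1)$, so we may discard them. This leaves
\[\big|\EE e^{\ii tX^{\le2}}\big|=\big|\EE e^{\ii Y}\big|\prod_{v\in B}\big|1-p+pe^{\ii\theta_v}\big|+o(1),\]
where $Y$ is $\sum_{v\notin B}\theta_v(x_v-p)$ plus the remaining monomials of $tX^{=2}$. The product over $B$ is $\Theta(\chi(t))$, because the omitted factors multiply to at least $e^{-CD(t)}$.

The quadratic polynomial $Y$ has bounded variance, and its influences are $O(\tau^{-1/2})$. The invariance principle \cite{MOO10} states that, for a multilinear polynomial of bounded degree and variance whose influences tend to zero, replacing the $y_v$ by standard Gaussians changes $\EE e^{\ii Y}$ by $o(1)$. After a rotation, the Gaussian version of $Y$ is $\sum_m(b_mz_m+\lambda_m(z_m^2-1))$ with the $z_m$ independent standard Gaussians. Its characteristic function at $1$ has modulus
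\[\prod_m(1+4\lambda_m^2)^{-1/4}\exp\Big(-\frac{b_m^2}{2(1+4\lambda_m^2)}\Big)\ge\exp\Big(-\frac12\Var Y\Big).\]
Hence $|\EE e^{\ii Y}|=\Theta(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codegree}(b)]
We first show that \eqref{eq:lclt} is equivalent to the statement
\begin{equation}\label{eq:nopeak}
\varphi(t)\to0\quad\text{whenever }0<t\le\pi\text{ and }t\sigma\to\infty.
\end{equation}
If \eqref{eq:lclt} holds, then Chebyshev's inequality gives $\sum_x|\PP[X=x]-\cN(x-\mu;\sigma)|\to0$, and \eqref{eq:nopeak} follows by Poisson summation. Conversely, suppose that \eqref{eq:nopeak} holds. Every $\rho_i$ is $O(\Delta_1)=o(\sigma)$. So Proposition~\ref{prop:indep}, applied to all levels, gives $\varphi(t)=e^{\ii t\mu-\sigma^2t^2/2}+o(1)$ uniformly for $|t|\le K/\sigma$, provided that $K\to\infty$ slowly enough. By \eqref{eq:integrable} and \eqref{eq:nopeak}, the range $K/\sigma\le|t|\le\pi$ contributes $o(1/\sigma)$ to the integral of $|\varphi|$. Fourier inversion now gives \eqref{eq:lclt}.

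Suppose that \eqref{eq:criterion} fails. Along a subsequence we then have $\chi(t)\gtrsim1$ for some $t\in[1/\Delta_1,K/\tau]$, with $K$ fixed. Then $D(t)$ is bounded and $t\sigma\ge\sigma/\Delta_1\to\infty$. By Lemma~\ref{lem:peak}, \eqref{eq:nopeak} fails.

Suppose instead that \eqref{eq:nopeak} fails, so that $|\varphi(t)|\gtrsim1$ and $t\sigma\to\infty$ along a subsequence. By Lemma~\ref{lem:level}, $t\tau$ and $D(t)$ are bounded. Since $D(t)\asymp t^2\sigma^2$ for $t\le1/\Delta_1$, we eventually have $t>1/\Delta_1$. By Lemma~\ref{lem:peak}, \eqref{eq:criterion} fails.
\end{proof}

\begin{remark}
Let $H$ be regular of degree $\Delta_1\ge1$ on $n$ vertices, with $\Delta_2\le\lambda$. Then $\Delta_1\le\lambda n$, $\tau^2=n\Delta_1/k$ and $\sigma\asymp\sqrt n\,\Delta_1$, so Theorem~\ref{thm:codegree} applies. If $\Delta_1=o(n)$, the range in \eqref{eq:criterion} is eventually empty. If $\Delta_1\asymp n$ along a subsequence, then for large $K$ this range contains $t=2\pi/(p^{k-1}\Delta_1)$, where $\chi(t)=1$. This proves the statement about regular hypergraphs in the introduction.
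\end{remark}

\section{Conclusion}\label{sec:conclusion}

Theorem~\ref{thm:main} reduces the local behavior of $X$ to that of a polynomial of lower degree, smoothed by a Gaussian. The sunflower example shows that the pointwise estimate needs at least logarithmic stable rank. It does not rule out a weaker hypothesis for total variation.

\begin{question}
Take $j=k-1$. Does the total variation distance in Theorem~\ref{thm:main} tend to zero whenever $r_k\to\infty$? Does the pointwise error become $o(e(H)^{-1/2})$ as soon as $r_k/\log e(H)\to\infty$?
\end{question}

Theorem~\ref{thm:main} also says nothing about hypergraphs with a positive proportion of all possible edges, for which $r_k$ is bounded. For $k=2$, the results of \cite{KSSS23} give point probabilities up to constant factors under a Ramsey hypothesis. It would be interesting to find an asymptotic formula in the dense setting for all $k$, presumably by first separating a low rank part from the top level.

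\appendix
\section{Proof of Theorem \ref{thm:copies}}\label{app:copies}

Let $F$ have $w$ vertices and $k$ edges. Let $H$ be the hypergraph whose vertices are the $s$-subsets of $[n]$ and whose edges are the copies of $F$. For a family $Q$ of $s$-sets, let $u(Q)$ be the size of its union. Then $d(Q)\asymp n^{w-u(Q)}$ if $Q$ is isomorphic to a subgraph of $F$, and $d(Q)=0$ otherwise. Hence
\begin{equation}\label{eq:weight}
\sum_{u(Q)\ge u}\hat X(Q)^2\lesssim n^{2w-u}.
\end{equation}
In particular $\sigma\asymp n^{w-s/2}$ and $\Var X^{>1}\lesssim\sigma^2/n$. Let $\varepsilon=1/10$ and $\varphi(t)=\EE e^{\ii tX}$.

The component $X^{=1}$ is a sum of $\binom ns$ independent identically distributed terms. So for $|t|\le n^\varepsilon/\sigma$ we have $\varphi(t)=e^{\ii t\mu-\sigma^2t^2/2}+O(n^{3\varepsilon-1/2})$. By Fourier inversion, it suffices to prove that
\begin{equation}\label{eq:tiny}
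|\varphi(t)|\lesssim\exp(-n^c)\qquad(n^\varepsilon/\sigma\le|t|\le\pi).
\end{equation}
For $|t|\le n^{s-w-\varepsilon}$ this follows from Lemma~\ref{lem:linear}, with $D\asymp t^2\sigma^2$.

Next we treat $|t|\ge n^{-\varepsilon}$. Split each matrix in the definition of $\rho_k$ into $O(1)$ blocks according to $u(P)$ and $u(P')$. As $F$ is connected, a nonzero block has $u(P)+u(P')\ge w+1$. Its row sums are $O(n^{w-u(P)})$ and its column sums are $O(n^{w-u(P')})$. So $\rho_k^2\lesssim n^{w-1}$ and $r_k\gtrsim n$, and Proposition~\ref{prop:top} gives \eqref{eq:tiny}.

Now suppose that $F$ has a connected subgraph with exactly $u>s$ vertices. We prove \eqref{eq:tiny} for
\begin{equation}\label{eq:range}
n^{u/2-w+\varepsilon}\le|t|\le n^{u-w-\varepsilon}.
\end{equation}
Among such subgraphs choose $F'$ with the largest number of edges. Take disjoint subsets of $[n]$ of size $\lfloor n/u\rfloor$, one for each vertex of $F'$. For each edge $e$ of $F'$, let $U_e$ consist of the $s$-sets with one point in the subset of each vertex of $e$. These classes form a box. Let $A$ and $\gamma$ be as in Proposition~\ref{prop:box}, with $f=tX$.

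If $Q$ meets every class, then $u(Q)\ge u$. If equality holds, then $Q$ contains a copy of $F'$ with each vertex in its own subset. By the choice of $F'$, either $Q$ equals this copy or $d(Q)=0$. So $A=A'+A''$, where $A'$ is supported on these $\Theta(n^u)$ copies and has entries of order $|t|n^{w-u}$ there. The entries of $A''$ are smaller, and by \eqref{eq:weight},
\[\|A\|^2\asymp t^2n^{2w-u},\qquad\|A''\|^2+\gamma\lesssim\|A\|^2/n.\]
Since $F'$ is connected, row and column sums as above give $\rho(A')^2\lesssim\|A\|^2/n$. Hence $\rho(A)^2\lesssim\|A\|^2/n$. In the range \eqref{eq:range}, Proposition~\ref{prop:box} therefore applies with $T\asymp n^{2\varepsilon}$.

Finally, order the edges of $F$ so that every initial segment is connected. The distinct vertex counts of these segments form a sequence $s=u_0<u_1<\dots<u_b=w$ with $u_{i+1}\le u_i+s-1\le2u_i-1$. Thus $u_{i+1}/2+\varepsilon\le u_i-\varepsilon$. So the ranges \eqref{eq:range} for $u=u_1,\dots,u_b$ together cover $n^{s-w-\varepsilon}\le|t|\le n^{-\varepsilon}$. This proves \eqref{eq:tiny}, and with it the theorem. \qed

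\end{document}
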